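# A spectral gap without exponential decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a self-adjoint scattering problem whose resonances do not control the decay of waves. The operator is a magnetic Laplacian on a real-analytic three-manifold with a funnel and a cusp. An open set of geodesics is trapped, yet there is no resonance above a cubic curve in the lower half-plane. The resolvent grows faster than any power along every horizontal line below the real axis, and generic waves with smooth compactly supported data do not decay exponentially.

**Résumé.** Nous construisons un laplacien magnétique sans résonance au-dessus d'une cubique, bien qu'un ouvert de géodésiques soit capté. Le prolongement de sa résolvante croît plus vite que toute puissance, et l'énergie locale des ondes régulières génériques ne décroît pas exponentiellement.

## 1. Introduction

We study the Laplacian of a Hermitian line bundle over $X=\mathbb R_x\times(\mathbb R/\ell\mathbb Z)^2$, equipped with the complete real-analytic metric

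$$dx^2+\frac{dy_1^2}{a(x)}+\frac{dy_2^2}{b(x)},\qquad a=(e^{-2x}+e^{-4x})e^{4\tanh x},\quad b=(e^{-2x}+e^{-4x})e^{-4\tanh x}.\tag{1.1}$$

The end $x\to+\infty$ is an asymptotically hyperbolic funnel, and the end $x\to-\infty$ is a cusp. Put $B=2\pi/\ell^2$ and assume $B\ge1$. Sections of the bundle are functions which are $\ell$-periodic in $y_2$ and are multiplied by $e^{iB\ell y_2}$ when $y_1$ increases by $\ell$. The connection is $\nabla=d-iBy_1\,dy_2$.

Since $X$ is complete, $H=\nabla^*\nabla-1$ is essentially self-adjoint on compactly supported smooth sections. The unitary map

$$L^2(\mathbb R^2_{x,y})\ni f\longmapsto \ell^{-1/2}(ab)^{1/4}\sum_{n\in\mathbb Z}f(x,y_1-n\ell)\,e^{inB\ell y_2}$$

identifies it with

$$H=D_x^2+a(x)D_y^2+B^2b(x)y^2+q(x),\qquad q=3(1+e^{2x})^{-2},\tag{1.2}$$

where $D=-i\partial$. In particular $H\ge0$. We use this representation throughout.

Let $N=D_y^2+B^2y^2\ge B$, and let $\mathcal S$ be the Fréchet space defined by the norms

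$$\|f\|_m=\sum_{j\le m}\big\|e^{m|x|}\partial_x^jN^mf\big\|_{L^2},\qquad m\in\mathbb N .$$

It contains the compactly supported smooth sections as a dense subspace. We shall see that $R(\lambda)=(H-\lambda^2)^{-1}:\mathcal S\to\mathcal S'$ continues meromorphically from $\operatorname{Im}\lambda>0$ to $\mathbb C$. Its poles are the *resonances*. Away from them we set

$$\|R(\lambda)\|_m=\sup\{|\langle R(\lambda)f,g\rangle| :\ \|f\|_m,\|g\|_m\le1\}.$$

This is finite when $m$ is large enough in terms of $\operatorname{Im}\lambda$.

The geodesic flow is generated by $\xi^2+a(x)\eta_1^2+b(x)\eta_2^2$ and conserves $\eta_1,\eta_2$. With $t=\tanh x$,

$$a'/a=1+t-4t^2,\qquad b'/b=-7+t+4t^2 .\tag{1.3}$$

Thus $a$ has a nondegenerate local minimum at the point $x_*\in(-\frac12,0)$ where $t=(1-\sqrt{17})/8$. This well persists when $\eta_2/\eta_1$ is small, so the trapped set has nonempty interior. We write

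$$s=a(x_*)^{-1/2},\qquad \omega=\big(a''(x_*)/2a(x_*)\big)^{1/2}.$$

One says that there is a *spectral gap* when some half-plane $\operatorname{Im}\lambda>-\gamma$, $\gamma>0$, contains no resonance. The usual way to deduce exponential decay of smooth waves from a gap requires a polynomial bound on the resolvent below the real axis. The question is whether, for a self-adjoint elliptic operator, the gap alone implies such a bound, or at least the decay. Both answers are negative.

**Theorem 1.** *Let $\gamma>0$. If $\ell$ is small enough, then*

*i) $H$ has no resonance in $\{\operatorname{Im}\lambda\ge-\gamma\langle\operatorname{Re}\lambda\rangle^{1/3}\}$;*

*ii) for all $\beta>0$ and $m,p\in\mathbb N$, $\ \sigma^{-p}\|R(\sigma-i\beta)\|_m\to\infty$ as $\sigma\to+\infty$.*

The proof of ii) uses the idea of Bony, Fujiié, Ramond and Zerzeri [3]. They take a solution near the trapped set with no incoming part, and prolong it by the damped flow of a distorted operator. This produces a global quasimode, which excludes a polynomial bound. Here a wave of frequency $\sigma$ stays trapped for a time which grows with $\sigma$, so a distortion at infinity is not enough. We use one which also acts on the trapped set, and we prolong the local solution with the distorted resolvent. The same distortion gives i).

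Gaps in the presence of trapping have been obtained in many settings, together with polynomial bounds; see [5, 8, 11, 17, 20] and the book [7]. For general obstacles, Bony and Petkov [4] showed that a gap implies a polynomial bound on the real axis itself. It is observed in [3] that no example was known in which the resonances could be located and the resolvent was not polynomially bounded away from them. We are not aware of a later one. For damped or otherwise non-self-adjoint wave equations, the spectrum may fail to give the uniform rate in the energy norm [9, 15]. That also happens in scattering with hyperbolic trapping, but there the exponential decay is recovered for smooth data. In our example it is not.

**Proposition 2.** *Let $\rho$ be a positive continuous function with $\rho(t)=\mathcal O(t^{-p})$ for all $p$. For all $f$ outside a meagre subset of the smooth sections supported in $\{|x|\le1\}$, the solution $w(t)=\cos(t\sqrt H)f$ of $\partial_t^2w+Hw=0$ satisfies*

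$$\limsup_{t\to+\infty}\ \rho(t)^{-1}\|w(t)\|_{L^2(|x|\le1)}=+\infty .$$

Since $N\ge B$, the local energy dominates the square of this norm. Taking $\rho(t)=e^{-\sqrt t}$, we see that *an arbitrarily large spectral gap does not imply exponential decay of the local energy, even for smooth compactly supported data.*

To prove the proposition, choose $\chi_0\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Let $f_\sigma$ be the $L^2$-normalization of

$$\chi_0(x-x_*)\,\chi_0(\sigma^{-1/3}y)\,e^{i\sigma sy-\sigma\omega(x-x_*)^2/2},$$

and put $\tilde\sigma=(\sigma^2+\omega\sigma)^{1/2}$. Then $\|(H-\tilde\sigma^2)f_\sigma\|=\mathcal O(\sigma^{2/3})$. Indeed, the cubic Taylor remainder of $a$ contributes $\mathcal O(\sigma^{1/2})$, while the derivatives of the cutoff in $y$ and the term $B^2by^2$ contribute $\mathcal O(\sigma^{2/3})$. The spectral theorem gives

$$\|\cos(t\sqrt H)f_\sigma-\cos(t\tilde\sigma)f_\sigma\|\le Ct\sigma^{-1/3}.$$

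Hence there are times $t_\sigma\in2\pi\tilde\sigma^{-1}\mathbb N$, with $t_\sigma\asymp\sigma^{1/3}$, at which the local norm of the solution is at least $1/2$. If the proposition failed, the Banach–Steinhaus theorem would give $\|w(t)\|_{L^2(|x|\le1)}\le C\rho(t)\|f\|_m$ for some $m$ and all $t\ge1$. As $\|f_\sigma\|_m$ grows only polynomially, this is impossible at $t=t_\sigma$.

Part i) also shows that trapping cannot in general be detected from the resonances near the real axis. The region has the same shape as for analytic non-trapping obstacles [2]. In particular, the resonances in logarithmic neighbourhoods of the axis, which are conjectured in [13] for trapping obstacles, are absent here although the trapped set has positive measure. There is no conflict with [16], since our real quasimodes are far from being $\mathcal O(\sigma^{-\infty})$-accurate.

Heuristically, the magnetic field is too weak to change the geodesic flow, but it turns the momentum $(\eta_1,\eta_2)$ at a rate of order $1/\sigma$, always in the same direction. A trapped wave keeps its energy until the well has disappeared, and then leaves for good. This slow rotation is also exploited in [10] for eigenfunctions on the torus. A large resolvent without spectrum is familiar for analytic non-self-adjoint operators [6].

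The nonzero flux and the symmetry of the ends are essential to the construction. We do not settle the corresponding question for the scalar Laplacian with a compactly supported perturbation of Euclidean space.

## 2. Proof of Theorem 1

**The distortion.** We follow the method of Aguilar and Combes [1] with the unitary group

$$(U_\tau f)(x,y)=e^{3\tau/8}f(x+\tau,e^{3\tau/4}y),\qquad\tau\in\mathbb R .$$

We have

$$H_\tau:=U_\tau HU_{-\tau}=D_x^2+a_\tau D_y^2+B^2b_\tau y^2+q_\tau,$$

where $a_\tau=e^{-3\tau/2}a(x+\tau)$, $b_\tau=e^{3\tau/2}b(x+\tau)$ and $q_\tau=q(x+\tau)$. These coefficients are holomorphic in $|\tau|<1/10$.

By (1.3), both $a'/a-3/2$ and $b'/b+3/2$ take their values in $[-6,-2/5]$. The second derivatives of $\log a$ and $\log b$ are bounded in a strip around $\mathbb R$. So, for $\theta>0$ small and all real $x$,

$$\arg a_{i\theta},\ \arg b_{i\theta}\in[-7\theta,-\theta/3],\qquad |\arg a_\tau|,\ |\arg b_\tau|\le\pi/4\quad\text{for }|\tau|<2\theta .\tag{2.1}$$

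We fix such a $\theta<1/20$, independent of $B$. One more smallness condition on $\theta$, also independent of $B$, will appear in (2.13).

Let $\mathcal G$ be the set of $f\in\mathcal S$ for which $\tau\mapsto U_\tau f$ extends holomorphically to $|\tau|<2\theta$ with values in $\mathcal S$. The group is strongly continuous on $\mathcal S$ and $\|U_\tau f\|_m\le C_me^{C_m|\tau|}\|f\|_m$. Hence $\sqrt{n/\pi}\int e^{-n\tau^2}U_\tau f\,d\tau$ belongs to $\mathcal G$ and tends to $f$. Thus $\mathcal G$ is dense in $\mathcal S$.

**A conjugation at infinity.** The distortion does not remove the growth of outgoing solutions in the funnel. For this we differentiate in the variable $u=e^{-2x}$, an idea due to Vasy [18] and Warnick [19]. With $\nu=-i\lambda$,

$$\frac1{4u}(H_\tau-\lambda^2)=-\partial_uu\partial_u+\frac{\nu^2}{4u}+Q_\tau(u),\qquad Q_\tau=\frac{a_\tau D_y^2+B^2b_\tau y^2+q_\tau}{4u}.\tag{2.2}$$

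In terms of $v=e^{-2\tau}u$,

$$\frac{a_\tau}u=e^{-7\tau/2}(1+v)e^{4\frac{1-v}{1+v}},\qquad\frac{b_\tau}u=e^{-\tau/2}(1+v)e^{-4\frac{1-v}{1+v}},\qquad\frac{q_\tau}u=\frac{3e^{-2\tau}v}{(1+v)^2}.$$

For $u>0$ the first two functions have modulus comparable to $1+u$, and the third is bounded. All three are holomorphic and $\mathcal O(1+|u|)$ within distance $1/2$ of $[0,\infty)$. The Cauchy inequalities give, for $\phi,\phi'$ in the form domain of $N$,

$$|\langle Q_\tau^{(j)}(u)\phi,\phi'\rangle|\le C2^jj!\,(1+u)\,\|N^{1/2}\phi\|\,\|N^{1/2}\phi'\|,\tag{2.3}$$

with $C$ independent of $j$, $u$, $B$ and $|\tau|<2\theta$.

Let $\mathcal L=L^2((0,\infty)\times\mathbb R,du\,dy)$ and $[\psi]=\|(1+u)^{1/2}N^{1/2}\psi\|_{\mathcal L}$. Let $\mathcal V$ be the Hilbert space with squared norm

$$\|u^{1/2}\partial_u\psi\|_{\mathcal L}^2+\|u^{-1/2}\psi\|_{\mathcal L}^2+[\psi]^2 .$$

The embedding $\mathcal V\subset\mathcal L$ is compact, by the weights at both ends, Rellich's theorem and the compactness of $N^{-1}$. We identify $\mathcal L$ with a subspace of the antidual $\mathcal V'$.

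For an integer $k\ge1$ and $\mu\ge4k$, define

$$\Lambda=1-\mu^{-1}\partial_u,\qquad Jw(u)=\int_0^\infty\mu e^{-\mu r}w(u+r)\,dr,$$

so that $\Lambda J=1$. For $\operatorname{Re}z>0$, put $J_z=u^{z/2}Ju^{-z/2}$. Since $|(u/(u+r))^{z/2}|\le1$, this operator is a contraction for both $\|\cdot\|_{\mathcal L}$ and $[\,\cdot\,]$. It depends holomorphically on $z$. From now on $z=k+\nu$, and we set

$$I_\nu=u^{z/2}\Lambda^ku^{-\nu/2},\qquad K_\nu=u^{\nu/2}J^ku^{-z/2}=u^{-k/2}J_z^k .$$

Then $I_\nu K_\nu=1$. Moreover $I_\nu$ is a differential operator, polynomial of degree $k$ in $\nu$, whose coefficients are combinations of powers of $u$.

Conjugation by $u^{\nu/2}$ turns (2.2) into $-u\partial_u^2-(1+\nu)\partial_u+Q_\tau$. The Leibniz rule and the identity $\partial_uJ=\mu(J-1)$ give

$$\Lambda^k(-u\partial_u^2)J^k=-u\partial_u^2-k\partial_u+k\mu(J-1),\qquad\Lambda^kQ_\tau J^k=\sum_{j=0}^k\binom kj(-\mu)^{-j}Q_\tau^{(j)}J^j .$$

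Consequently, on $\mathcal V$ and in the sense of distributions,

$$I_\nu\,\frac1{4u}(H_\tau+\nu^2)\,K_\nu=M_\tau(z),\tag{2.4}$$

where

$$M_\tau(z)=-\partial_uu\partial_u+\frac{z^2}{4u}+Q_\tau+k\mu(J_z-1)+\sum_{j=1}^k\binom kj(-\mu)^{-j}Q_\tau^{(j)}J_z^j .$$

Thus $\nu$ has been replaced by $\nu+k$, up to error terms. We regard $M_\tau(z)$ as a sesquilinear form on $\mathcal V$, that is, as an operator $\mathcal V\to\mathcal V'$. It is holomorphic in $|\tau|<2\theta$ and $\operatorname{Re}z>0$.

**Lemma 3.** *There is $C_1\ge2$, independent of $B$, with the following property. Let $0<c\le1$, $k\ge1$ and $\mu=2C_1k/c$. Suppose that $|\tau|<2\theta$, $\operatorname{Re}z>0$ and, for all $u>0$,*

$$\operatorname{Re}(\bar za_\tau),\ \operatorname{Re}(\bar zb_\tau)\ge4c|z|\,u(1+u).\tag{2.5}$$

*Then $M_\tau(z)$ is Fredholm of index $0$. If moreover*

$$B|z|\operatorname{Re}z\ge32C_1^4c^{-3}k^4,\tag{2.6}$$

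*then it is invertible and $\|M_\tau(z)^{-1}\|_{\mathcal L\to\mathcal L}\le4/c$.*

*Proof.* By (2.3), the sum over $j\ge1$ contributes to $\langle M_\tau(z)\psi,\psi\rangle$ at most

$$C\sum_{j\ge1}(2k/\mu)^j[\psi]^2\le4C\frac k\mu[\psi]^2 .$$

The terms $k\mu(J_z-1)$ and $q_\tau/4u$ contribute at most $(2k\mu+C)\|\psi\|^2_{\mathcal L}$. We choose $C_1$ so that these two bounds are at most $C_1k\mu^{-1}[\psi]^2$ and $C_1k\mu\|\psi\|_{\mathcal L}^2$. With our value of $\mu$, (2.5) gives

$$\operatorname{Re}\frac{\bar z}{|z|}\langle M_\tau(z)\psi,\psi\rangle\ge\frac{\operatorname{Re}z}{|z|}\|u^{1/2}\partial_u\psi\|_{\mathcal L}^2+\frac{|z|\operatorname{Re}z}4\|u^{-1/2}\psi\|_{\mathcal L}^2+\frac c2[\psi]^2-\frac{2C_1^2k^2}c\|\psi\|_{\mathcal L}^2 .$$

So $M_\tau(z)$ is the sum of a coercive operator and a compact one. This proves the first assertion.

Under (2.6), for every $u>0$,

$$\frac{|z|\operatorname{Re}z}{8u}+\frac{cBu}4\ge2\Big(\frac{cB|z|\operatorname{Re}z}{32}\Big)^{1/2}\ge\frac{2C_1^2k^2}c .$$

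Since $N\ge B$, the negative term is absorbed by half of the two preceding ones. The form is then coercive and bounded below by $\frac c4[\psi]^2\ge\frac c4\|\psi\|^2_{\mathcal L}$. The Lax–Milgram lemma concludes. ∎

**Continuation of the resolvent.** Let $\tau$ be real, and let $\nu\ge k$ be real and so large that Lemma 3 gives the invertibility of $M_\tau(z)$. We claim that, for $f\in\mathcal S$,

$$(H_\tau+\nu^2)^{-1}f=K_\nu M_\tau(z)^{-1}I_\nu\Big(\frac f{4u}\Big).\tag{2.7}$$

Call $\psi$ the right-hand side. By (2.4), $\Lambda^k$ annihilates $u^{-\nu/2-1}((H_\tau+\nu^2)\psi-f)$. After pairing with a Schwartz function of $y$, this distribution is tempered as $u\to\infty$. The kernel of $\Lambda^k$ consists of polynomials times $e^{\mu u}$, so the distribution vanishes. Thus $(H_\tau+\nu^2)\psi=f$.

Next, write $\psi=u^{\nu/2}J^kw$, where $u^{z/2}w\in\mathcal L$. Since $J_z$ is a contraction, $u^{z/2}J^kw\in\mathcal L$. On the other hand $|Jw(u)|\le\mu\int_u^\infty|w|$, so Hardy's inequality gives $\|u^{r-1}Jw\|_{\mathcal L}\le C\|u^rw\|_{\mathcal L}$ for $r>1/2$. Applying it $k$ times, we get $u^{z/2-k}J^kw\in\mathcal L$. The exponent $(\nu-1)/2$ lies between $z/2-k$ and $z/2$. Hence $u^{-1/2}\psi\in\mathcal L$, which means $\psi\in L^2(dx\,dy)$. Essential self-adjointness now yields (2.7).

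Take $\tau=0$. In any sector $|\arg z|<\pi/2-\delta$, condition (2.5) holds for some $c=c_\delta>0$. By Lemma 3 and the analytic Fredholm theorem, $M_0(z)^{-1}$ is meromorphic in this sector. Since $k$ and $\delta$ are arbitrary, (2.7) continues $R(\lambda)$ meromorphically to $\mathbb C$. It also shows that $\|R(\lambda)\|_m$ is finite for large $m$.

**Absence of resonances.** By (2.1), there is one constant $c>0$, independent of $B$, such that (2.5) holds in both of the following cases:

- $z>0$ and $|\tau|<2\theta$;
- $\tau=i\theta$ and $-\pi/2<\arg z\le0$.

In the second case, the arguments of $\bar za_{i\theta}$ and $\bar zb_{i\theta}$ lie in $[-7\theta,\pi/2-\theta/3]$. We use this $c$ from now on, and put $C_2=32C_1^4c^{-3}$.

For $f,g\in\mathcal G$, consider

$$F(\tau,\lambda)=\Big\langle K_\nu M_\tau(z)^{-1}I_\nu\Big(\frac{U_\tau f}{4u}\Big),\,U_{\bar\tau}g\Big\rangle_{L^2(dx\,dy)} .$$

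For large real $\nu$, this function is holomorphic in $|\tau|<2\theta$. By (2.7), it equals $\langle R(\lambda)f,g\rangle$ for real $\tau$, and therefore also for $\tau=i\theta$. By Lemma 3, $F(i\theta,\lambda)$ is holomorphic near the set where $z=k-i\lambda$ belongs to

$$Z_k=\{z :\ \operatorname{Re}z>0,\ \operatorname{Im}z\le0,\ B|z|\operatorname{Re}z\ge C_2k^4\}.$$

This set is connected and contains all large real numbers. Hence $\langle R(\lambda)f,g\rangle=F(i\theta,\lambda)$ there.

At a point of this set, the singular Laurent coefficients of $R(\lambda)$ are continuous forms on $\mathcal S\times\mathcal S$ which vanish on $\mathcal G\times\mathcal G$. By density they are zero. So there is no resonance with $k-i\lambda\in Z_k$. For such $\lambda$, Lemma 3 also gives

$$|\langle R(\lambda)f,g\rangle|\le C_k'\langle\lambda\rangle^k\,\|U_{i\theta}f\|_{m_k}\|U_{-i\theta}g\|_{m_k},\qquad f,g\in\mathcal G,\tag{2.8}$$

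for some constants $C_k'$ and $m_k$ independent of $\lambda$.

We can now prove i), assuming without loss of generality that $\gamma\ge1$. Let $\sigma=\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda\ge-\gamma\langle\sigma\rangle^{1/3}$. Take

$$k=\lceil2\gamma\langle\sigma\rangle^{1/3}\rceil\le3\gamma\langle\sigma\rangle^{1/3}.$$

Then $\operatorname{Re}z\ge k/2\ge1$ and $|z|\ge\langle\sigma\rangle$, so that $|z|\operatorname{Re}z\ge k^4/(54\gamma^3)$. Thus $z\in Z_k$ as soon as $B\ge54C_2\gamma^3$, that is, for $\ell$ small. Since (1.2) has real coefficients, the resonances are symmetric under $\lambda\mapsto-\bar\lambda$. This proves i).

**A local solution without incoming part.** Fix $\beta>0$, and let $\lambda=\sigma-i\beta$ with $\sigma\to+\infty$. We solve the equation in the well by a Gaussian beam expansion, as in [14]. Put $\mathsf x=\sigma^{1/2}(x-x_*)$. Taylor's formula for $a$, $b$ and $q$ gives

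$$e^{-i\sigma sy}(H-\lambda^2)e^{i\sigma sy}\sim\sigma\sum_{j\ge0}\sigma^{-j/2}L_j,\qquad L_0=D_{\mathsf x}^2+\omega^2\mathsf x^2+\frac2sD_y+2i\beta .$$

The $L_j$ are differential operators with polynomial coefficients in $(\mathsf x,y)$. The Taylor remainders and their derivatives grow at most like a polynomial times $e^{4|x|}$.

The function

$$\Phi=\exp\big(-\omega\mathsf x^2/2-is\omega y/2+s\beta y\big)$$

satisfies $L_0\Phi=0$ and decays as $y\to-\infty$. The operator $L_0$ maps $\mathbb C[\mathsf x,y]\Phi$ onto itself. Indeed, on the $j$-th Hermite component in $\mathsf x$ it acts on polynomials in $y$ as $2j\omega+\frac2sD_y$, which is surjective for every $j\ge0$. We can therefore find $\Phi_j\in\mathbb C[\mathsf x,y]\Phi$ with

$$\Phi_0=\Phi,\qquad L_0\Phi_j=-\sum_{l=1}^jL_l\Phi_{j-l}.$$

For an integer $n\ge1$, set

$$\psi_{\rm loc}=e^{i\sigma sy}\sum_{j<n}\sigma^{-j/2}\Phi_j,\qquad\chi(y)=\sqrt{\sigma/\pi}\int_y^\infty e^{-\sigma(r-1)^2}dr,\qquad\psi=\chi\psi_{\rm loc}.$$

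The wave $\psi_{\rm loc}$ travels towards increasing $y$, and $\chi$ cuts it off near $y=1$. No cutoff is needed on the incoming side, because of the factor $e^{s\beta y}$. Thus $\psi\in\mathcal S$, and

$$(H-\lambda^2)\psi=f_{\rm out}+f_{\rm rem},\tag{2.9}$$

where

$$f_{\rm out}=-a(x)(2\chi'\partial_y+\chi'')\psi_{\rm loc},\qquad f_{\rm rem}=\chi\,(H-\lambda^2)\psi_{\rm loc}.$$

By construction,

$$\|f_{\rm rem}\|_m=\mathcal O(\sigma^{A_m-n/2}),\tag{2.10}$$

with an exponent $A_m$ independent of $n$.

We test $\psi$ at $y=0$ against $g=e^{i\sigma sy-\sigma(x-x_*)^2-\sigma y^2}$. Increasing $A_m$ if necessary, we have

$$\langle\psi,g\rangle=\sigma^{-1}\big(\pi(1+\omega/2)^{-1/2}+o(1)\big),\qquad\|g\|_m=\mathcal O(\sigma^{A_m}).\tag{2.11}$$

**The global quasimode.** For every $\psi\in\mathcal S$ we have $R(\lambda)(H-\lambda^2)\psi=\psi$, by continuation from the upper half-plane. So (2.9) gives

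$$\psi-R(\lambda)f_{\rm out}=R(\lambda)f_{\rm rem}.\tag{2.12}$$

The left-hand side is the outgoing prolongation of the local solution, and its error is $f_{\rm rem}$. It remains to show that the correction $R(\lambda)f_{\rm out}$ does not reach back to $y=0$.

The function $f_{\rm out}$ is the product of $a(x)e^{s(\beta-i\omega/2)y}$, of a polynomial in $x$, $y$ and $\sigma^{\pm1/2}$, and of

$$\exp\sigma\big(isy-\tfrac\omega2(x-x_*)^2-(y-1)^2\big).$$

Hence $f_{\rm out}$ belongs to $\mathcal G$, and so does $g$. Replace $(x,y)$ by $(x+i\theta,e^{i\vartheta}y)$, with $\vartheta=3\theta/4$. The real part of the last exponent, divided by $\sigma$, becomes

$$\tfrac\omega2\theta^2-\tfrac\omega2(x-x_*)^2-y^2\cos2\vartheta+(2\cos\vartheta-s\sin\vartheta)y-1 .$$

This is a strictly concave quadratic function, whose maximum is

$$\frac\omega2\theta^2+\frac{(2\cos\vartheta-s\sin\vartheta)^2}{4\cos2\vartheta}-1=-\frac{3s}4\theta+\mathcal O(\theta^2).$$

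The same computation for $U_{-i\theta}g$, which is centred at $y=0$, gives a maximum $\mathcal O(\theta^2)$. These remainders depend only on $s$ and $\omega$. We may therefore require from the beginning that $\theta$ be so small that the sum of the two maxima is at most $-s\theta/2$. The other factors and the derivatives only cost powers of $\sigma$. For every $m'$, it follows that

$$\|U_{i\theta}f_{\rm out}\|_{m'}\,\|U_{-i\theta}g\|_{m'}=\mathcal O(e^{-s\theta\sigma/4}).\tag{2.13}$$

Fix an integer $k>\beta$. For large $\sigma$ we have $k-i\lambda\in Z_k$. Then (2.8) and (2.13) give $\langle R(\lambda)f_{\rm out},g\rangle=\mathcal O(\sigma^{-\infty})$. Pairing (2.12) with $g$ and using (2.10) and (2.11), we obtain

$$\sigma^{-1}\lesssim|\langle R(\lambda)f_{\rm rem},g\rangle|\lesssim\sigma^{2A_m-n/2}\,\|R(\lambda)\|_m$$

for all large $\sigma$. Since $n$ is arbitrary, ii) follows, and Theorem 1 is proved. ∎
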